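\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dn}{\partial_{\mathrm n}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Identification of a Potential and a Source in Multidimensional Subdiffusion from One Passive Measurement on an Arbitrarily Small Set}
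\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the potential, the source and the order of a time-fractional diffusion equation from one passive measurement. The equation is posed in a smooth bounded domain, or on a compact Riemannian manifold, of dimension at least two. The measurement is taken after the source has stopped, on an arbitrarily small open subset of the interior or of the boundary. We prove that almost every potential of class $C^k$, with $k$ large, and almost every source are determined among all competitors. For irrational orders the source may depend on space and time in an arbitrary way. We assume no symmetry, no knowledge of the potential on any set, and no geometric control or antipodal condition. The main step is an inverse spectral theorem without norming constants: roughness of the potential in all directions forces a triangular intertwining operator to be the identity. An example shows that the roughness hypothesis cannot be dropped.
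\end{abstract}

\section{Introduction}

In fractured rock, aquifers and cell membranes, the mean squared displacement of a particle often grows like $t^\alpha$ with $\alpha<1$. The concentration is then modelled by a diffusion equation with a fractional derivative in time \cite{Jin}. When such a process is caused by an accidental release, the observer knows neither the source nor the medium, and has only the record of a small sensor. Whether this record identifies both is the basic uniqueness question of \emph{passive imaging}.

Deng, Feizmohammadi, Jin and Kian \cite{DFJK}, building on \cite{Fei}, treated this question in dimension one. Their sources have separated variables, and their coefficients are known on part of the interval, on more than half of it in the case of a flux measurement. Their multidimensional theorem concerns cylinders with coefficients depending on the axial variable alone. Other multidimensional results, such as \cite{KL,CJLLT}, also restrict the structure of the unknowns.

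For general potentials, the strongest results we know are those of Feizmohammadi and Krupchyk \cite{FK} on closed manifolds. They place two conditions on the observation set. It must contain some point together with all the points farthest from it, and it must control the eigenfunctions, for instance through the geometric control condition. They note that in a Euclidean domain their method applies to a neighborhood of the whole boundary. The related recovery of a metric in \cite{FKU} uses conditions of the same kind.

In this work we remove all conditions on the observation set. This cannot be done for every potential, as an example in Section \ref{sec:disc} shows. We do it for almost every potential of a given finite smoothness, in every dimension $n\ge2$ and in every geometry.

\subsection{Problem formulation and main results}

Let $(M,g)$ be a known smooth compact connected Riemannian manifold of dimension $n\geq2$, with interior $M^\circ$ and smooth, possibly empty, boundary. The main example is the closure of a smooth bounded domain of $\R^n$. Throughout we fix integers
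\begin{equation}\label{k}
\nu\ge1,\qquad k\geq 8(\nu+n)+20 .
\end{equation}
For a real $V\in C^k(M)$, let $A=-\Delta_g+V$ with domain $H^2(M)\cap H^1_0(M)$. We call $V$ \emph{admissible} if $A$ is positive definite, as is the case when $V>0$. Let $0<T_0<T$ and consider
\begin{equation}\label{eq}
\left\{\begin{aligned}
\partial_t^\alpha u-\Delta_gu+V(x)u&=F(x,t) &&\text{in } M^\circ\times(0,T),\\
u&=0&&\text{on }\partial M\times(0,T),\\
u(\cdot,0)&=0&&\text{in } M^\circ.
\end{aligned}\right.
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$. A \emph{source} is a real $F\in L^2(M\times(0,T))$ that vanishes for $t>T_0$. The observation operator is either
\[
\B v=v|_\omega\qquad\text{or}\qquad \B v=\dn v|_\Gamma ,
\]
where $\omega\subset M^\circ$ and $\Gamma\subset\partial M$ are arbitrary nonempty open sets and $\dn$ is the outward normal derivative. In the first case we put $\Gamma=\emptyset$. Fix a strictly increasing sequence $(t_i)$ in $(T_0,T)$ converging to $T$.

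\begin{itemize}
\item[({\bf IP})] \emph{Do the values $\B u(t_i)$, $i\in\mathbb N$, determine $\alpha$, $V$ and $F$?}
\end{itemize}

We need two notions. Recall that $V$ is \emph{microlocally $H^s$} at $(x,\rho)\in T^*M^\circ\setminus0$ if, in a chart, $|\xi|^s\widehat{\chi V}(\xi)$ is square integrable on a conic neighborhood of $\rho$ for some smooth cutoff $\chi$ with $\chi(x)\ne0$. We call $V\in C^k(M)$ \emph{rough} if it is microlocally $H^{k+1}$ at no point of $T^*M^\circ\setminus 0$. We call a source $F$ \emph{$\nu$-exciting} for $A$ if there is $c>0$ such that
\begin{equation}\label{exc}
\Big\|\int_M F(x,\cdot)\phi(x)\d V_g\Big\|_{L^2(0,T)}\geq c(1+\lambda)^{-\nu}\|\phi\|_{L^2(M)}\qquad\text{whenever } A\phi=\lambda\phi .
\end{equation}
Theorem \ref{D} below shows that both properties are typical.

\begin{thmx}\label{A}
For $j=1,2$, let $u_j$ solve \eqref{eq} with an order $\alpha_j\in(0,1)$, an admissible potential $V_j\in C^k(M)$ and a source $F_j$. Assume that $\alpha_1$ is irrational, $V_1$ is rough, and $F_1$ is $\nu$-exciting for $A_1=-\Delta_g+V_1$. Then the condition
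\begin{equation}\label{data}
\B u_1(t_i)=\B u_2(t_i),\qquad i\in\mathbb N,
\end{equation}
implies that $\alpha_1=\alpha_2$, $V_1=V_2$ and $F_1=F_2$.
\end{thmx}

When the time profile of the source is known, every order is allowed.

\begin{thmx}\label{B}
Theorem \ref{A} holds for all $\alpha_1\in(0,1)$ if $F_j(x,t)=\sigma(t)f_j(x)$, $j=1,2$, with the same $\sigma\in L^2(0,T)$.
\end{thmx}

Both results follow from an inverse spectral theorem in which no norming constants are given.

\begin{thmx}\label{C}
Let $V_1,V_2\in C^k(M)$ be real, with $V_1$ rough. Assume that there is $C>0$ such that, for every eigenpair $(\lambda,\phi)$ of $A_1$, some $\tilde\phi\in\ker(A_2-\lambda)$ satisfies
\begin{equation}\label{match}
\B\tilde\phi=\B\phi,\qquad \|\tilde\phi\|_{L^2(M)}\le C(1+|\lambda|)^\nu\|\phi\|_{L^2(M)}.
\end{equation}
Then $V_1=V_2$.
\end{thmx}

The last theorem says that the hypotheses are prevalent in the sense of \cite{HSY}.

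\begin{thmx}\label{D}
There are Gaussian random elements $W\in C^k(M)$, $\Xi\in L^2(M\times(0,T_0))$ and $\Xi'\in L^2(M)$, depending only on $(M,g)$, $k$ and $T_0$, such that the following holds for every $\varepsilon>0$.
\begin{enumerate}
\item[(i)] For every real $V_0\in C^k(M)$, almost surely $V=V_0+\varepsilon W$ is rough and $A$ has simple spectrum.
\item[(ii)] For every admissible $V$ and every source $F_0$, almost surely $F_0+\varepsilon\Xi$ is $2n$-exciting. If $A$ has simple spectrum, the same is true of $\sigma\cdot(f_0+\varepsilon\Xi')$ for every real $f_0\in L^2(M)$ and every real nonzero $\sigma\in L^2(0,T_0)$.
\end{enumerate}
\end{thmx}

Thus, for $k\ge24n+20$, almost every admissible potential and almost every source are determined by one passive measurement on any open set. Our results differ from those of \cite{DFJK,FK} in three respects.
\begin{enumerate}
\item[(i)] The sensor is arbitrary. One patch of the boundary of any smooth bounded domain suffices, whatever its size and however many rays avoid it.
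\item[(ii)] The potential depends on all variables and is known nowhere. The competitor $(\alpha_2,V_2,F_2)$ satisfies no genericity condition.
\item[(iii)] In Theorem \ref{A} the source has no prescribed structure, and $A_1$ may have multiple eigenvalues.
\end{enumerate}
On the other hand, \cite{DFJK,FK} allow infinitely smooth potentials and sources that violate \eqref{exc}, so their theorems are not contained in ours.

Let us describe the proof of Theorem \ref{C}. The map $U:\phi\mapsto\tilde\phi$ intertwines $A_1$ and $A_2$. By Tataru's theorem it cannot move the support of a function towards the sensor, so it is a multidimensional version of the triangular operators of Gel'fand and Levitan. Matching eigenfunctions and then using the wave equation in this way is the approach of \cite{LO,KKLO,FKU,FK,Yli}. Those works recover a metric, or recover lower order terms under convexity or antipodal conditions.

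Our argument continues differently. Triangularity makes the homogeneous terms $p_j(z,\theta)$ in the symbol of the transpose of $U$ holomorphic in $\theta$. The third transport equation contains the term $\partial_\theta p_1\cdot\partial_zV_2$. Holomorphy in $\theta$ forces this term to be more regular than $\partial_zV_2$ in the directions orthogonal to $\theta$. For a rough potential this is possible only if $p_1$ does not depend on the direction of $\theta$, and then $V_1=V_2$ locally. The link between support and analyticity is familiar from support theorems for Radon transforms \cite{BQ}. To our knowledge, this use of roughness is new.

\subsection{Organization}
Section \ref{sec:prelim} extracts spectral information from the data and sets up a calculus of wave packets. Section \ref{sec:proof} contains the proofs of the four theorems. Section \ref{sec:disc} gives the counterexample, treats convection terms, and lists what remains open. The appendix states the unique continuation and complex analysis results that we quote.

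\section{Preliminaries}\label{sec:prelim}

We write $\langle f,h\rangle=\int_Mfh\d V_g$ for the bilinear pairing and $\|\cdot\|$ for the norm of $L^2(M)$. The orthogonal projection onto $\ker(A_j-\lambda)$ is denoted by $P_{j,\lambda}$. The operator $\B$ is bounded from $D(A_j)$ to $L^2(\omega)$ or $L^2(\Gamma)$, and it is injective on each eigenspace by Lemma \ref{ucp}.

For admissible $V$, extend $F$ by zero to $t>T$. The solution of \eqref{eq} is then defined for all $t>0$ by
\[
u(t)=\int_0^t(t-t')^{\alpha-1}E_{\alpha,\alpha}\big(-(t-t')^\alpha A\big)F(t')\d t',
\]
where $E_{\alpha,\alpha}$ is the Mittag-Leffler function. We use three standard facts \cite{SY,Jin}. First, $u\in L^2(0,\infty;D(A))$. Second, its Laplace transform is $\hat u(s)=(s^\alpha+A)^{-1}\hat F(s)$ for $s>0$. Third, $u$ is analytic on $(T_0,\infty)$ with values in $D(A)$, because $\|At^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A)\|\le C/|t|$ for $\operatorname{Re}t>0$.

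The next proposition adapts the analysis of the branch point of $\hat u$ in \cite{JK,DFJK}. That an irrational order separates a general source was discovered, for a known operator, by Janno \cite{Jan}.

\begin{proposition}\label{spec}
Let $V_1,V_2$ be admissible, let $F_1\neq0$, and let \eqref{data} hold. Assume that (i) $\alpha_1$ is irrational, or (ii) $F_j=\sigma f_j$ for $j=1,2$. Then $\alpha_1=\alpha_2$, and for every $\lambda$,
\begin{equation}\label{modes}
\B P_{1,\lambda}F_1(t)=\B P_{2,\lambda}F_2(t)\qquad\text{for a.e. } t\in(0,T).
\end{equation}
\end{proposition}

\begin{proof}
By analyticity, $h=\B u_1-\B u_2$ vanishes for $t>T_0$. Hence $\hat h$ is entire. For $f\in L^2(M)$ put $\Phi_j(z;f)=\B(z+A_j)^{-1}f$. This function is meromorphic, its poles lie on $(-\infty,0)$, and its residue at $-\lambda$ is $\B P_{j,\lambda}f$. Its Taylor coefficients at $0$ are $(-1)^m\B A_j^{-m-1}f$.

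If $f\ne0$, all the coefficients of large index are nonzero. Indeed, if $\lambda$ is the least eigenvalue with $P_{j,\lambda}f\ne0$, then $\lambda^{m+1}\B A_j^{-m-1}f\to\B P_{j,\lambda}f\ne0$. Below we compare absolutely convergent expansions in powers of $s>0$ with a discrete set of nonnegative exponents. The coefficients of such expansions are unique.

(i) Put $f_{j,l}=\frac1{l!}\int(-t)^lF_j(t)\d t$. For small $s>0$,
\[
\hat h(s)=\sum_{l\ge0}s^l\big(\Phi_1(s^{\alpha_1};f_{1,l})-\Phi_2(s^{\alpha_2};f_{2,l})\big),
\]
and all noninteger powers of $s$ must cancel. Choose $l$ with $f_{1,l}\ne0$. For every large $m$ we get $m\alpha_1+l=m'\alpha_2+l'$ with integers $m'\ge1$ and $l'\ge0$. In particular $F_2\ne0$ and $\alpha_2$ is irrational. Two consecutive values of $m$ give $\alpha_1=a\alpha_2+b$ with $a,b\in\Z$, and $a>0$ since $ma=m'$. Exchanging the indices shows that $a=1$, so $\alpha_1=\alpha_2$.

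The exponents $m\alpha_1+l$ are distinct. Therefore $\Phi_1(\cdot\,;f_{1,l})-\Phi_2(\cdot\,;f_{2,l})$ is constant for each $l$, and its residues vanish. So the two sides of \eqref{modes} have the same moments in $t$, and they are equal.

(ii) The function $\hat h(s)/\hat\sigma(s)=\Phi_1(s^{\alpha_1};f_1)-\Phi_2(s^{\alpha_2};f_2)$ is meromorphic and stays bounded as $s\to0^+$. Hence it is holomorphic at $0$. For every large prime $m$ we have $m\alpha_1\notin\Z$, so $m\alpha_1\in\mathbb N\alpha_2$ and $f_2\ne0$. Two such primes give $\alpha_1\in\Z\alpha_2$, and by symmetry $\alpha_1=\alpha_2=\alpha$.

Now $\Phi=\Phi_1(\cdot\,;f_1)-\Phi_2(\cdot\,;f_2)$ contains only powers $z^m$ with $m\alpha\in\Z$, so $\Phi(e^{2\pi i\alpha}z)=\Phi(z)$. This rotation moves $(-\infty,0)$ off itself. Thus $\Phi$ has no poles, which is \eqref{modes}.
\end{proof}

We next introduce a way to measure microlocal regularity of functions that depend holomorphically on a parameter. Let $X$ be a coordinate ball in $M^\circ$ and let $\cZ\subset\C^n$ be an open ball. Put
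\[
G(z,\theta)=\sum_{i,j}g^{ij}(z)\theta_i\theta_j,\qquad H_G=\partial_\theta G\cdot\partial_z-\partial_zG\cdot\partial_\theta .
\]
Let $\cH^m$ be the space of functions $h(z,\theta)$ on $X\times\cZ$ that are holomorphic in $\theta$ and have jointly continuous $z$-derivatives up to order $m$. Fix a compact set $\cK\subset X\times\mathbb S^{n-1}$. For $h\in\cH^0$, a window $\zeta\in C_c^\infty(\R^n)$ and large $\tau$, define
\[
I[h,\zeta]=\int_{\R^n} h(x+y/\tau,\theta)\,\zeta(y)\,e^{-i\tau\rho\cdot y}\d y,\qquad (x,\rho)\in\cK,\ \theta\in\cZ .
\]
This tests $h$ near $x$ at the frequency $\tau^2\rho$, as in \cite[Chapter 3]{Fol}. Estimates for $I$ are meant as $\tau\to\infty$, for each fixed window, uniformly for $(x,\rho)\in\cK$ and for $\theta$ in compact subsets of $\cZ$. We write $h\in\cW^r$ if $I[h,\zeta]=O(\tau^{-r})$ for all windows, so that $\cH^0\subset\cW^0$. We abbreviate $I[h]=I[h,\zeta]$ and set
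\[
\ell=\ell(x,\rho,\theta)=\rho\cdot\partial_\theta G(x,\theta).
\]
The second statement of (b) below is a form of Rauch's product lemma \cite{Rau}.

\begin{lem}\label{wp}
Let $r\in\Z$, $m\ge1$ and $h\in\cW^r$.
\begin{enumerate}
\item[(a)] We have $\partial_\theta h\in\cW^r$. If $h\in\cH^1$, then $I[\partial_{z_j}h]=i\tau^2\rho_jI[h]+O(\tau^{1-r})$.
\item[(b)] If $f\in\bigcap_l\cH^l$, then $I[fh]=f(x,\theta)I[h]+O(\tau^{-r-1})$. If instead $f,h\in\cH^m$ and $f\in\cW^{3m}$, the same holds with an additional error $O(\tau^{-3m})$.
\item[(c)] If $h\in\cH^1$, then $I[H_Gh]=i\tau^2\ell I[h]+O(\tau^{1-r})$.
\item[(d)] If $f\in\cH^0$ and $\ell I[f,\zeta]=O(\tau^{-r})$ for all windows, then $f\in\cW^r$.
\item[(e)] If $h$ does not depend on $\theta$ and $2s<r-n$, then $h$ is microlocally $H^s$ at every interior point of $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use Cauchy's estimates and the identity $I[\partial_{z_j}h,\zeta]=i\tau^2\rho_jI[h,\zeta]-\tau I[h,\partial_j\zeta]$.

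(b) We have $I[(z-x)^\beta h,\zeta]=\tau^{-|\beta|}I[h,y^\beta\zeta]$. The first statement follows by expanding $f$ at $x$ to high order. For the second, write $f=T_f+R_f$ and $h=T_h+R_h$, where $T_f,T_h$ are the Taylor polynomials of degree $m-1$ at $x$. Then
\[
fh=T_fh+fT_h-T_fT_h+R_fR_h .
\]
The first term contributes $f(x,\theta)I[h]+O(\tau^{-r-1})$ and the second $O(\tau^{-3m})$. The third contributes $O(\tau^{-\infty})$, since $\widehat{y^\beta\zeta}(\tau\rho)$ decays rapidly. On $\supp\zeta$, the $y$-derivatives of order at most $m$ of $R_f(x+y/\tau)$ and $R_h(x+y/\tau)$ are $O(\tau^{-m})$. Integrating by parts $m$ times gives $I[R_fR_h]=O(\tau^{-3m})$.

(c) This follows from (a) and (b).

(d) For $\kappa\in\C$ we have $\ell(x,\rho,\theta+\kappa\rho)=c_1\kappa+c_0$, where $c_1=2G(x,\rho)$ is positive and bounded below. On the circle $|\kappa|=\delta$ we have $|c_1\kappa+c_0|=|c_1\delta+\bar c_0\kappa/\delta|$. The maximum principle therefore gives
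\[
c_1\delta\,|I[f](\theta)|\le\max_{|\kappa|=\delta}|(\ell I[f])(\theta+\kappa\rho)| .
\]

(e) Let $(x_0,\rho_0)$ be interior to $\cK$, let $\chi$ be a cutoff supported close to $x_0$, and let $\int\zeta=1$. Then
\[
\widehat{\chi h}(\tau^2\rho)=\int e^{-i\tau^2\rho\cdot x}I[\chi h,\zeta]\d x .
\]
By (b), $|\widehat{\chi h}(\xi)|\le C|\xi|^{-r/2}$ for large $\xi$ in a cone around $\rho_0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{C}}

Adding the same constant to both potentials, we may assume that $A_1,A_2\ge1$. Put
\[
w=V_2-V_1,\qquad \Box_j=\partial_t^2-\Delta_g+V_j,\qquad N=2\nu+2n+1,\qquad J=2N+8 .
\]
Since $\B$ is injective on eigenspaces, $\tilde\phi$ in \eqref{match} is unique and depends linearly on $\phi$. Write $\tilde\phi=U\phi$. Distinct eigenspaces are orthogonal, so $U$ extends to a bounded operator $D(A_1^{\nu+s})\to D(A_2^s)$ for all $s\ge0$. Moreover,
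\[
A_2Uv=UA_1v,\qquad \B Uv=\B v,\qquad v\in D(A_1^{\nu+1}).
\]
By \eqref{k}, $C_c^\infty(M^\circ)\subset D(A_1^{\nu+1})$ and $\|Uv\|\le C\|A_1^\nu v\|\le C\|v\|_{C^{2\nu}}$ for $v\in C_c^{2\nu}(M^\circ)$. Let $K(y,z)$ be the Schwartz kernel of $U$ on $M^\circ\times M^\circ$, so that $\langle K,h\otimes v\rangle=\langle h,Uv\rangle$. Expanding test functions in Fourier series in charts shows that $K$ has order at most $N$.

Let $\Omega$ be the largest open subset of $M^\circ$ on which $U\phi=\phi$ for all eigenfunctions $\phi$ of $A_1$. On $\Omega$ we have $Uv=v$ for all $v\in D(A_1^\nu)$, and the intertwining relation gives $w=0$ there. For the interior observation, $\omega\subset\Omega$. We shall prove that $\Omega=M^\circ$.

The first lemma states that $U$ is triangular. Here $d$ is the distance in $M$.

\begin{lem}\label{tri}
If $(y,z)\in\supp K$, then $d(x,y)\ge d(x,z)$ for all $x\in\Omega\cup\Gamma$.
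\end{lem}

\begin{proof}
Let $v\in C_c^\infty(M^\circ)$ and $R=d(x,\supp v)>\delta>0$. Put $v_1(t)=\cos(tA_1^{1/2})v$ and $v_2(t)=Uv_1(t)=\cos(tA_2^{1/2})Uv$. By finite speed of propagation, $v_1$ vanishes in the ball $B(x,\delta)$ for $|t|<R-\delta$. For these times, $v_2=0$ on $\Omega\cap B(x,\delta)$ and $\dn v_2=0$ on $\Gamma\cap B(x,\delta)$. Lemma \ref{tat} gives $Uv=v_2(0)=0$ in $B(x,R-\delta)$, and $\delta$ is arbitrary. Hence $K$ vanishes near every point $(y,z)$ with $d(x,y)<d(x,z)$.
\end{proof}

The second lemma describes the transpose of $U$ on waves that come from $\Omega\cup\Gamma$.

\begin{lem}\label{transfer}
Let $v_1,v_2\in C^2([-t_0,0]\times M)$. Suppose that they have the same Cauchy data at $t=-t_0$, supported in $\Omega$, and the same boundary values, supported in $[-t_0,0]\times\Gamma$. Then
\[
|\langle v_2(0),Uv\rangle-\langle v_1(0),v\rangle|\le C\|A_1^\nu v\|\sum_{j=1}^2\sup_t\|\Box_jv_j(t)\|,\qquad v\in D(A_1^\nu).
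\]
\end{lem}

\begin{proof}
Let $A_1\phi=\lambda\phi$ and $Y(t)=\langle v_2(t),U\phi\rangle-\langle v_1(t),\phi\rangle$. Then $Y(-t_0)=Y'(-t_0)=0$. The boundary terms in Green's formula cancel because $\dn U\phi=\dn\phi$ on $\Gamma$. Thus $Y''+\lambda Y=\langle\Box_2v_2,U\phi\rangle-\langle\Box_1v_1,\phi\rangle$. With $S(t)=-A_1^{-1/2}\sin(tA_1^{1/2})$, Duhamel's formula gives
\[
\langle v_2(0),Uv\rangle-\langle v_1(0),v\rangle=\int_{-t_0}^0\big(\langle\Box_2v_2,US(t)v\rangle-\langle\Box_1v_1,S(t)v\rangle\big)\d t
\]
for $v=\phi$. By linearity and density this holds for all $v\in D(A_1^\nu)$, and the estimate follows.
\end{proof}

We now combine the two lemmas to obtain a holomorphic symbol. Roughness is not used in this step.

\begin{proposition}\label{symb}
Let $z_0\in M^\circ$. Assume that (I) $z_0\in\overline\Omega$, or (II) $z_0$ is sufficiently close to a given point of $\Gamma$. Then there are a coordinate ball $X\ni z_0$, a ball $\cZ\subset\C^n\setminus\{0\}$ with real center, and $p_1,p_2,p_3\in\cH^{k-5}$ such that $p_1$ is homogeneous of degree $-1$ in $\theta$ and
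\begin{align}
H_Gp_1&=iw,\label{T1}\\
H_Gp_2&=iwp_1+L_1p_1,\label{T2}\\
H_Gp_3-\partial_\theta p_1\cdot\partial_zV_2&=iwp_2+L_1p_2+L_2p_1 .\label{T3}
\end{align}
Here $L_1,L_2$ are differential operators in $(z,\theta)$ of order at most two in $z$, with coefficients smooth in $z$ and polynomial in $\theta$.
\end{proposition}

\begin{proof}
\emph{Step 1: geometry.} Extend $(M,g)$ smoothly across its boundary, and extend $V_j$ as $C^k$ functions. Fix a chart around $z_0$ in case (I), and around the given point of $\Gamma$ in case (II). The eikonal problem
\[
\partial_t\varphi+|d_z\varphi|_g=0,\qquad \varphi(0,z,\theta)=\theta\cdot z,
\]
has a smooth solution for all $\theta\in\R^n\setminus0$, for $|t|\le t_*$ and for $z$ in a fixed neighborhood. It is homogeneous of degree one in $\theta$.

In case (I), choose $x_0\in\Omega\setminus\{z_0\}$ close to $z_0$ and put $t_0=d(x_0,z_0)$. In case (II), let $x_0\in\Gamma$ be the boundary point nearest to $z_0$ and put $t_0=2d(x_0,z_0)$. In both cases we take $t_0$ small compared with $t_*$, the size of the chart and the injectivity radius. Let $\theta_0$ be the differential of $d(x_0,\cdot)$ at $z_0$.

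We claim that there are a coordinate ball $X_0\ni z_0$ with $\overline{X_0}\subset M^\circ$ and an open convex cone $\cC\ni\theta_0$ in $\R^n\setminus0$ with the following properties.
\begin{enumerate}
\item[(a)] $\eta\cdot(y-z)\ge0$ for all $\eta\in\cC$ and $(y,z)\in\supp K\cap(X_0\times X_0)$.
\item[(b)] Let $\gamma$ be a unit speed geodesic with $\gamma(0)\in X_0$ and initial codirection in $\cC$. In case (I), $\gamma([-t_0,0])\subset M^\circ$ and $\gamma(-t_0)\in\Omega$. In case (II), $\gamma|_{[-t_0,0]}$ meets $\partial M$ exactly once, transversally and in $\Gamma$, and $\gamma(-t_0)\notin M$.
\end{enumerate}
Property (b) holds by continuity. For (a), let $x$ run through a small neighborhood of $x_0$ in $\Omega$, respectively in $\Gamma$. Each function $d(x,\cdot)$ is smooth near $z_0$; in case (II) this is because the minimizing geodesics are close to the normal and stay in $M$. The differentials of these functions at $z_0$ fill a neighborhood of $\theta_0$ in the unit cosphere. Choose $x_1,\dots,x_n$ whose differentials form a basis and generate a cone with $\theta_0$ in its interior. By Taylor's formula,
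\[
d(x_l,y)-d(x_l,z)=\eta_l(y,z)\cdot(y-z),
\]
where $\eta_l$ is continuous and $\eta_l(z_0,z_0)$ is the differential of $d(x_l,\cdot)$. For $y,z$ near $z_0$, the cone generated by the $\eta_l(y,z)$ contains a fixed cone around $\theta_0$. Now (a) follows from Lemma \ref{tri}.

\emph{Step 2: a bound in a tube.} Let $e_\xi(z)=e^{i\xi\cdot z}$ for $\xi\in\C^n$. For $b\in C_c(X_0)$, define a distribution $\Sigma_\xi b$ on $X_0$ by
\[
\langle\Sigma_\xi b,\psi\rangle=\langle e_\xi b,U(e_{-\xi}\psi)\rangle .
\]
Fix $\chi\in C_c^\infty(X_0)$ equal to $1$ near $z_0$, and put $p(\cdot,\xi)=\Sigma_\xi\chi$. This is an entire function of $\xi$. For a distribution $f$, let $\|f\|_*$ be the supremum of $|\langle f,\psi\rangle|$ over $\psi\in C_c^N(X_0)$ with $\|\psi\|_{C^N}\le1$.

Take $\chi_0\in C^\infty(\R)$ equal to $1$ on $(-1,\infty)$ and to $0$ on $(-\infty,-2)$. If $\im\xi\in\overline\cC$, then (a) gives
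\[
\langle p(\cdot,\xi),\psi\rangle=\big\langle K,\ \chi(y)\psi(z)\,e^{i\xi\cdot(y-z)}\chi_0(\im\xi\cdot(y-z))\big\rangle .
\]
The exponential is bounded by $e^2$ on the support of this test function. Since $K$ has order at most $N$,
\begin{equation}\label{tube}
\|p(\cdot,\xi)\|_*\le C(1+|\xi|)^N,\qquad \im\xi\in\overline\cC .
\end{equation}

\emph{Step 3: expansion for real frequencies.} Let $\theta\in\cC$ and $\mu\ge1$. We have
\[
\Box_j(e^{i\mu\varphi}a)=e^{i\mu\varphi}(i\mu\mathcal Ta+\Box_ja),\qquad 
\mathcal T=2\partial_t\varphi\,\partial_t-2\nabla_g\varphi\cdot\nabla_g+(\partial_t^2-\Delta_g)\varphi .
\]
The operator $\mathcal T$ differentiates along the curves $(t,\gamma(t))$ with $\gamma$ as in (b). On $[-t_0,0]$ we solve
\[
\mathcal Ta_{j,0}=0,\qquad \mathcal Ta_{j,l}=-\Box_ja_{j,l-1},\qquad 1\le l<J .
\]
For $j=2$ we prescribe $a_{2,0}=\chi$ and $a_{2,l}=0$, $l\ge1$, at $t=0$. For $j=1$ we prescribe $a_{1,l}=a_{2,l}$ on $\{t=-t_0\}$ in case (I), and on $\R\times\partial M$ in case (II).

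All these amplitudes are supported on the rays through $\supp\chi$, and $a_{1,0}=a_{2,0}$ is smooth. For $l\ge1$, the function $a_{j,l}$ is of class $C^{k-2l+2}$ in $(t,z,\theta)$ and homogeneous of degree $-l$ in $\theta$. By \eqref{k} we have $k\ge2J-2$, so all amplitudes are $C^2$. The functions
\[
v_j=e^{i\mu\varphi}\sum_{l<J}(i\mu)^{-l}a_{j,l}
\]
therefore satisfy $\Box_jv_j=O(\mu^{1-J})$.

Their restrictions to $M$ fulfill the hypotheses of Lemma \ref{transfer}. In case (I) they are supported in $\Omega$ for $t$ near $-t_0$, and they agree for these $t$ because $w=0$ on $\Omega$. In case (II) they vanish in $M$ for $t$ near $-t_0$ and have equal boundary values, supported in $\Gamma$. We apply the lemma with $v=e_{-\mu\theta}\psi$, for which $\|A_1^\nu v\|\le C\mu^{2\nu}\|\psi\|_{C^N}$. With $p_l=i^{-l}a_{1,l}|_{t=0}$ we obtain
\begin{equation}\label{exp}
\Big\|p(\cdot,\mu\theta)-\sum_{l<J}\mu^{-l}p_l(\cdot,\theta)\Big\|_*\le C\mu^{N-J},
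\end{equation}
uniformly for $\theta$ in compact subsets of $\cC$. Here $p_0=\chi$, every $p_l$ is supported in $\supp\chi$ and homogeneous of degree $-l$, and $p_1,p_2,p_3\in C^{k-4}$.

\emph{Step 4: holomorphy.} Fix $j\in\{1,2,3\}$ and $\psi$ with $\|\psi\|_{C^N}\le1$. All constants in this step are independent of $\psi$. Solve the Vandermonde system $\sum_{r=1}^Jc_rr^{-l}=\delta_{lj}$, $0\le l<J$, and put
\[
Q_\mu(\theta)=\mu^j\sum_{r=1}^Jc_r\langle p(\cdot,r\mu\theta),\psi\rangle .
\]
By \eqref{exp}, $Q_\mu(\theta)=\langle p_j(\cdot,\theta),\psi\rangle+O(\mu^{N+3-J})$ for real $\theta$ near $\theta_0$. By \eqref{tube}, $Q_\mu(\theta)=O(\mu^{N+3})$ for bounded $\theta$ with $\im\theta\in\overline\cC$.

Let $\delta>0$ be small. For real $\theta'$ with $|\theta'-\theta_0|<\delta$ and a unit vector $\eta\in\cC$, apply Lemma \ref{two} to the function $\kappa\mapsto(Q_{2\mu}-Q_\mu)(\theta'+\kappa\eta)$. We get
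\[
|Q_{2\mu}-Q_\mu|\le C\mu^{N+3-J/2}=C\mu^{-1}
\]
on the set of all $\theta'+is\eta$ with $0\le s<\delta/3$. Hence $Q_{2^q}$ converges uniformly on this set as $q\to\infty$. The limit $Q$ is bounded, continuous, and holomorphic in the interior. At real points it equals $\langle p_j,\psi\rangle$.

For real $\theta$ near $\theta_0$, the function $\kappa\mapsto\kappa^jQ(\kappa\theta)$ is holomorphic for $\kappa$ near $1$ with $\im\kappa>0$. It is continuous up to the real axis, where it is constant by homogeneity. So it is constant. Fixing $\kappa_0=1+i\varepsilon$ with small $\varepsilon>0$, we find
\[
\langle p_j(\cdot,\theta),\psi\rangle=\kappa_0^jQ(\kappa_0\theta).
\]
Since $\im(\kappa_0\theta_0)\in\cC$, the right side is bounded and holomorphic for $\theta$ in a full complex ball $\cZ_0$ around $\theta_0$. Thus $p_j$ extends to $\cZ_0$ as a holomorphic family of distributions, supported in $\supp\chi$, with $\|p_j(\cdot,\theta)\|_*\le C$.

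To recover the regularity in $z$, let $p_{j,q}(z,\theta)$, $q\ge0$, be the Littlewood--Paley pieces of $p_j(\cdot,\theta)$ at frequency $2^q$. They are holomorphic in $\theta$. They are bounded by $C2^{q(N+n)}$ on $\cZ_0$, and by $C2^{-q(k-4)}$ for real $\theta$. The exponent $\vartheta$ in Lemma \ref{two} tends to $1$ at the real axis. Hence $|p_{j,q}|\le C2^{-q(k-9/2)}$ on a smaller ball $\cZ$ around $\theta_0$. By Bernstein's inequality, $\sum_qp_{j,q}$ converges uniformly with all $z$-derivatives of order at most $k-5$. So $p_j\in\cH^{k-5}$.

\emph{Step 5: transport equations.} Let $\xi=\mu\theta$ with $\theta\in\cC$, and let $b\in C_c^k(X_0)$ be supported where $\chi=1$. Fourier inversion gives
\[
\Sigma_\xi b=(2\pi)^{-n}\int\hat b(\eta)\,e_\eta\,p(\cdot,\xi+\eta)\d\eta .
\]
We have $|\hat b(\eta)|\le C(1+|\eta|)^{-k}\|b\|_{C^k}$, and multiplication by $e_\eta$ costs a factor $C(1+|\eta|)^N$ in the norm $\|\cdot\|_*$. By \eqref{tube}, the region $|\eta|\ge\varepsilon\mu$ contributes $O(\mu^{2N+n-k}\|b\|_{C^k})$, and $2N+n-k\le-5$. In the region $|\eta|\le\varepsilon\mu$, with $\varepsilon$ small, we use \eqref{exp} and expand $p_l(z,\xi+\eta)$ in powers of $\eta$. With $D=-i\partial_z$, this yields
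\begin{equation}\label{calc}
\Big\|\Sigma_\xi b-\sum_{l+|\beta|\le4}\frac1{\beta!}\,\partial_\xi^\beta p_l(\cdot,\xi)\,D^\beta b\Big\|_*\le C\mu^{-5}\|b\|_{C^k}.
\end{equation}

Let $\Lambda(z,\xi)$ be the full symbol of $-\Delta_g$, which is $G$ plus a term linear in $\xi$. Put
\[
A_j^\xi=e_{-\xi}A_je_\xi=\sum_{|\beta|\le2}\frac1{\beta!}\,\partial_\xi^\beta(\Lambda+V_j)\,D^\beta .
\]
The relation $A_2U=UA_1$ says that $A_1^\xi\Sigma_\xi b=\Sigma_\xi A_2^\xi b$. Take $b$ smooth and equal to $1$ on a ball $X\ni z_0$. Apply \eqref{calc} to $b$ and to $A_2^\xi b$, whose $C^k$ norm is $O(\mu^2)$, and test against functions in $C_c^\infty(X)$. The errors are $O(\mu^{-3})$. Hence $\tilde p=1+p_1+\dots+p_4$ satisfies, on $X$ and modulo terms of degree at most $-3$ in $\xi$,
\[
\sum_{1\le|\beta|\le4}\frac1{\beta!}\big(\partial_\xi^\beta\Lambda\,D^\beta\tilde p-\partial_\xi^\beta\tilde p\,D^\beta\Lambda\big)=w\tilde p+\partial_\xi p_1\cdot DV_2 .
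\]
The leading contribution of $p_l$ to the left side is $-iH_Gp_l$, of degree $1-l$, and the constant $1$ contributes nothing. The terms of degree $0$, $-1$ and $-2$ give \eqref{T1}--\eqref{T3} for real $\theta$. These identities extend to $\cZ$ by holomorphy.
\end{proof}

The next proposition is where roughness and the dimension enter.

\begin{proposition}\label{rigid}
If the conclusions of Proposition \ref{symb} hold and $V_1$ is rough, then $w=0$ on $X$.
\end{proposition}

\begin{proof}
We first claim that, for $x\in X$, real $\theta\in\cZ$ and $\rho\in\mathbb S^{n-1}$,
\begin{equation}\label{claim}
\ell(x,\rho,\theta)=0\quad\Longrightarrow\quad\rho\cdot\partial_\theta p_1(x,\theta)=0 .
\end{equation}
Suppose that this fails at $(x_*,\rho_*,\theta_*)$. Let $\cK$ be a small compact neighborhood of $(x_*,\rho_*)$, and for $(x,\rho)\in\cK$ put
\[
\theta(x,\rho)=\theta_*-\frac{\ell(x,\rho,\theta_*)}{2G(x,\rho)}\,\rho .
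\]
These points lie in a compact subset of $\cZ$, and
\begin{equation}\label{char}
\ell=0,\qquad |\rho\cdot\partial_\theta p_1(x,\theta)|\ge c>0\qquad\text{at }\theta=\theta(x,\rho).
\end{equation}
We use Lemma \ref{wp} with this $\cK$ and with $m=k-5$. Recall that all our functions belong to $\cW^0$.

\emph{First equation.} Assume that $p_1\in\cW^r$. By \eqref{T1} and Lemma \ref{wp}(c),
\[
\tau^2\ell I[p_1]=I[w]+O(\tau^{1-r}).
\]
Since $w$ does not depend on $\theta$, evaluation at $\theta(x,\rho)$ gives $w\in\cW^{r-1}$. Then $\ell I[p_1]=O(\tau^{-r-1})$ for all $\theta$, and Lemma \ref{wp}(d) gives $p_1\in\cW^{r+1}$. By induction, $p_1$ and $w$ belong to $\cW^r$ for every $r$.

\emph{Second equation.} By Lemma \ref{wp}(a) and (b), the right side of \eqref{T2} belongs to $\cW^{3m}$. If $p_2\in\cW^r$ with $r\le3m+1$, then $\tau^2\ell I[p_2]=O(\tau^{1-r})$, so $p_2\in\cW^{r+1}$. Hence $p_2\in\cW^{3m+2}$.

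\emph{Third equation.} The right side of \eqref{T3} now belongs to $\cW^{3m-2}$. Assume that $p_3,V_2\in\cW^r$ with $r\le3m-1$. Lemma \ref{wp}(a)--(c) gives
\[
\tau^2\Big(\ell I[p_3]-\big(\rho\cdot\partial_\theta p_1(x,\theta)\big)I[V_2]\Big)=O(\tau^{1-r})+O(\tau^{2-3m})=O(\tau^{1-r}).
\]
Evaluating at $\theta(x,\rho)$ and using \eqref{char}, we get $V_2\in\cW^{r+1}$. Then $\ell I[p_3]=O(\tau^{-r-1})$ for all $\theta$, so $p_3\in\cW^{r+1}$. By induction $V_2\in\cW^{3m}$, and therefore $V_1=V_2-w\in\cW^{3m}$.

Since $k>n+17$, we have $2(k+1)<3m-n$. By Lemma \ref{wp}(e), $V_1$ is microlocally $H^{k+1}$ at $(x_*,\rho_*)$. This contradicts roughness and proves \eqref{claim}.

Now consider $q=G^{1/2}p_1$ on $X\times(\cZ\cap\R^n)$. Its $\theta$-derivatives tangent to the level sets of $G$ vanish by \eqref{claim}, and its radial derivative vanishes by homogeneity. So $q=q(z)$. As $H_GG=0$, equation \eqref{T1} becomes
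\[
\partial_\theta G(z,\theta)\cdot\partial_zq(z)=iw(z)\,G(z,\theta)^{1/2}.
\]
The left side is linear in $\theta$. For $n\ge2$, the function $G^{1/2}$ is not linear on any open set. Hence $w(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We first show that $\Omega\ne\emptyset$. This is clear for the interior observation. For the boundary observation, case (II) of Proposition \ref{symb} and Proposition \ref{rigid} show that $w=0$ in a connected neighborhood of a point of $\Gamma$. There $U\phi-\phi$ solves $(A_1-\lambda)(U\phi-\phi)=0$ with zero Cauchy data on $\Gamma$. By Lemma \ref{ucp} it vanishes in that neighborhood, for every eigenfunction $\phi$.

Next let $z_0\in\overline\Omega\cap M^\circ$. By case (I), $w=0$ on a ball $X\ni z_0$. Each $U\phi-\phi$ solves the same equation in $X$ and vanishes on $X\cap\Omega\neq\emptyset$, so $X\subset\Omega$. Thus $\Omega$ is open and closed in the connected set $M^\circ$. We conclude that $\Omega=M^\circ$ and $V_1=V_2$.
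\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

Proposition \ref{spec} gives $\alpha_1=\alpha_2$ and \eqref{modes}. Let $\lambda$ be an eigenvalue of $A_1$, and define
\[
R_j:L^2(0,T)\to\ker(A_j-\lambda),\qquad R_jh=\int_0^Th(t)P_{j,\lambda}F_j(t)\d t .
\]
Then $\B R_1=\B R_2$ and $\|R_2\|\le\|F_2\|_{L^2}$. Condition \eqref{exc} says that $\|R_1^*\phi\|\ge c(1+\lambda)^{-\nu}\|\phi\|$. Hence every $\phi\in\ker(A_1-\lambda)$ has the form $R_1h$ with $\|h\|_{L^2(0,T)}\le c^{-1}(1+\lambda)^\nu\|\phi\|$. The function $\tilde\phi=R_2h$ satisfies \eqref{match}, so Theorem \ref{C} gives $V_1=V_2$.

Now \eqref{modes} reads $\B P_{1,\lambda}(F_1-F_2)(t)=0$ for all $\lambda$. Since $\B$ is injective on eigenspaces, $F_1=F_2$.\qed

\subsection{Proof of Theorem \ref{D}}

Below, $\xi_j$ and $\xi_{il}$ are independent standard real Gaussian variables.

(i) Let $(x_j,\rho_j)$ be a dense sequence in $T^*M^\circ\setminus0$. In a chart around $x_j$, with a cutoff $\chi_j$ equal to $1$ near $x_j$, the lacunary series
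\[
\chi_j(z)\sum_{l\ge1}2^{-l(k+1/2)}\cos(2^l\rho_j\cdot z)
\]
belongs to $C^k(M)$ and is not microlocally $H^{k+1}$ at $(x_j,\rho_j)$. Let $(W_j)$ list these functions together with nonzero smooth functions whose span is dense in $C(M)$. Put
\[
W=\sum_j2^{-j}\xi_jW_j/\|W_j\|_{C^k}.
\]

Fix $j$, and fix all the coefficients except that of the $j$th lacunary series. At most one value of this coefficient makes $V_0+\varepsilon W$ microlocally $H^{k+1}$ at $(x_j,\rho_j)$. The set of points where a function is microlocally $H^{k+1}$ is open. So $V_0+\varepsilon W$ is almost surely rough.

The argument for simplicity is of a classical type \cite{Uhl}. Let $Z$ be the event that the eigenvalues with indices $i,\dots,i+r-1$ coincide and differ from all others, where $r\ge2$. A subset of $\R$ has at most countably many isolated points. By Fubini's theorem, almost every point of $Z$ is therefore non-isolated in $Z$ along every coordinate line. At such a point, first order perturbation theory shows that the compression of each $W_j$ to the eigenspace is scalar. By density, two real orthonormal eigenfunctions in this space satisfy $\phi\phi'=0$ and $\phi^2=\phi'^2$, which is impossible. So $Z$ has probability zero, and there are countably many such events.

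(ii) Let $(e_i)$ be a real orthonormal eigenbasis of $-\Delta_g$, with the Dirichlet condition, ordered by increasing eigenvalue. Let $(h_l)$ be a real orthonormal basis of $L^2(0,T_0)$. Put
\[
\Xi=\sum_{i,l\ge1}\frac{\xi_{il}}{il}\,e_i\otimes h_l,\qquad\Xi'=\sum_{i\ge1}\frac{\xi_i}{i}\,e_i .
\]
Let $\lambda$ be an eigenvalue of $A$ of multiplicity $r_\lambda$, and let $P_\lambda$ be its projection. Weyl's law gives $r_\lambda\le C(1+\lambda)^{n/2}$. A real unit eigenfunction $\phi$ satisfies $\|\nabla\phi\|^2\le\lambda+\|V\|_\infty$. Hence at least half of its mass is carried by the $e_i$ with $i\le C(1+\lambda)^{n/2}$, and
\begin{equation}\label{var}
\sum_ii^{-2}\langle\phi,e_i\rangle^2\ge c(1+\lambda)^{-n}.
\end{equation}

Consider the independent Gaussian vectors
\[
Y_l=P_\lambda\int_0^{T_0}(F_0+\varepsilon\Xi)(t)h_l(t)\d t,\qquad 1\le l\le r_\lambda .
\]
By \eqref{var}, each has standard deviation at least $c\,r_\lambda^{-1}(1+\lambda)^{-n/2}$ in every direction of the eigenspace. Let $s_\lambda$ be the least singular value of the square matrix with columns $Y_l$. By Bessel's inequality, the left side of \eqref{exc} is at least $s_\lambda\|\phi\|$.

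If $s_\lambda<s$, then some $Y_l$ lies within distance $s\,r_\lambda^{1/2}$ of the span of the others. Conditioning on the others, we obtain
\[
\mathbb P(s_\lambda<s)\le Cs\,r_\lambda^{5/2}(1+\lambda)^{n/2}\le Cs\,r_\lambda(1+\lambda)^{5n/4}.
\]
Thus every $s_\lambda$ is almost surely positive. For $s=(1+\lambda)^{-2n}$ these probabilities are summable over the spectrum, by Weyl's law. The Borel--Cantelli lemma gives \eqref{exc} with $\nu=2n$. When the spectrum is simple, the same argument applies to the single vector $P_\lambda(f_0+\varepsilon\Xi')$.\qed

\section{Examples and discussions}\label{sec:disc}

\paragraph{Roughness cannot be dropped.}
Let $M=[0,1]\times M'$, where $M'$ is a closed connected manifold, and let $\Gamma=\{0\}\times M'$. Take positive functions $v\in C^k([0,1])$ and $v'\in C^k(M')$, with $v$ not symmetric about $1/2$. Put
\[
V_1=v(x_1)+v'(x'),\qquad V_2=v(1-x_1)+v'(x').
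\]
Let $y_i$ be the normalized Dirichlet eigenfunctions of $-\partial_{x_1}^2+v$, and define
\[
U_0y_i=-\frac{y_i'(0)}{y_i'(1)}\,y_i(1-\cdot).
\]
Since $|y_i'(0)/y_i'(1)|\to1$ \cite[Chapter 2]{PT}, the operator $U=U_0\otimes\mathrm{Id}$ is bounded and invertible on $L^2(M)$. It satisfies $A_2U=UA_1$ and $\B U=\B$. So for \emph{every} source $F$ and every order, the pairs $(V_1,F)$ and $(V_2,UF)$ produce the same flux on $\Gamma$ at all times, although $V_1\ne V_2$.

One may choose $v$ and $v'$ so that $V_1$ is not $H^{k+1}$ on any open set. It is still microlocally smooth at the covectors $(\rho_1,\rho')$ with $\rho_1\ne0$ and $\rho'\ne0$. This is why roughness is required in all directions. When $M'$ is a point, the same construction shows that Theorems \ref{A}--\ref{C} fail in dimension one, even for rough potentials.

\paragraph{Convection.}
As in \cite{DFJK}, a convection term can be removed by a change of unknown. Consider
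\[
\partial_t^{\alpha_j}u_j-\Delta_gu_j+\nabla\Psi_j\cdot\nabla u_j+q_ju_j=F_j,
\]
with $\Psi_j\in C^{k+2}(M)$, $q_j\in C^k(M)$, and $\Psi_1=\Psi_2$ on the observation set. Then $e^{-\Psi_j/2}u_j$ solves \eqref{eq} with the source $e^{-\Psi_j/2}F_j$ and the potential
\[
V_j=q_j+\tfrac14|\nabla\Psi_j|^2-\tfrac12\Delta_g\Psi_j .
\]
If these satisfy the hypotheses of Theorem \ref{A} or \ref{B}, then \eqref{data} gives $\alpha_1=\alpha_2$, $V_1=V_2$ and $e^{-\Psi_1/2}F_1=e^{-\Psi_2/2}F_2$. Suppose in addition that $q_1=q_2$ and $\dn\Psi_1=\dn\Psi_2$ on $\Gamma$. Both functions $e^{-\Psi_j/2}$ solve $(-\Delta_g+V_1-q_1)y=0$, so Lemma \ref{ucp} gives $\Psi_1=\Psi_2$. Thus a gradient velocity field depending on all variables is determined together with the source.

\paragraph{Further uses of Theorem \ref{C}.}
The theorem does not refer to the evolution equation. For the heat equation with initial state $f$, for instance, the data determine all $\B P_\lambda f$. If $V_1$ is rough, $A_1$ has simple spectrum and $\|P_{1,\lambda}f_1\|\ge c(1+|\lambda|)^{-\nu}$ for all its eigenvalues, then $(V_1,f_1)$ is determined from any open set.

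On the torus $\R^n/2\pi\Z^n$, eigenfunctions are observable from every open set \cite{AM}, so the bound in \eqref{match} is automatic. There, a rough potential is determined by its eigenvalues and the restrictions of its eigenspaces to any open set, without the antipodal condition of \cite{FK}.

\paragraph{What is not proved.}
A $C^\infty$ potential is never rough, and we do not know whether a generic $C^\infty$ potential is determined. Condition \eqref{exc} excludes sources of the form $\sigma(t)f(x)$ with $f\in C_c^\infty(M^\circ)$. The lower bound on $k$ is not optimized. Convection fields that are not gradients, stability estimates and numerical reconstruction are not treated.

\appendix
\section{Appendix}

We state the three classical results used above. In the first two, $V\in L^\infty(M)$ is real. The first is elliptic unique continuation \cite[Section 17.2]{Hor}; its boundary form follows by extension by zero.

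\begin{lem}\label{ucp}
Let $X\subset M$ be connected and relatively open, and let $v\in H^2_{\mathrm{loc}}(X)$ solve $(-\Delta_g+V)v=0$ in $X$. Suppose that $v=0$ on a nonempty open subset of $X$, or that $v=\dn v=0$ on a nonempty open subset of $X\cap\partial M$. Then $v=0$ in $X$.
\end{lem}

The second is the global form of Tataru's theorem \cite{Tat}; see \cite[Theorem 3.16]{KKL}, and \cite[Section 6]{LL} for bounded time-independent potentials.

\begin{lem}\label{tat}
Let $v\in C(\R;H^2(M)\cap H^1_0(M))\cap C^1(\R;H^1_0(M))$ solve $(\partial_t^2-\Delta_g+V)v=0$, and let $R>0$. Suppose that $v=0$ on $(-R,R)\times Y$ for a nonempty open set $Y\subset M^\circ$, or that $\dn v=0$ on $(-R,R)\times Y$ for a nonempty open set $Y\subset\partial M$. Then $v(t,z)=0$ whenever $|t|+d(z,Y)<R$.
\end{lem}

The third is the two-constants theorem \cite[Section 4.3]{Ran} for a half-disc.

\begin{lem}\label{two}
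Let $f$ be holomorphic in $\{|\kappa|<\delta,\ \im\kappa>0\}$ and continuous on its closure. Suppose that $|f|\le B$ everywhere and that $|f|\le b\le B$ on $[-\delta,\delta]$. Then, for $0\le s<\delta$,
\[
|f(is)|\le b^{\vartheta}B^{1-\vartheta},\qquad \vartheta=1-\frac4\pi\arctan\frac s\delta .
\]
In particular $\vartheta\ge1/2$ for $s\le\delta/3$.
\end{lem}

\end{document}
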